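\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title[Sharp Sobolev constant and scalar curvature]{A rigidity theorem for the almost sharp Sobolev constant under non-negative scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Ricci curvature can be replaced by the scalar curvature in the theorem of M. Ledoux and C. Xia. A complete $m$-dimensional manifold with non-negative scalar curvature, whose $L^p$ Sobolev constant is close to the Euclidean one, satisfies an almost sharp isoperimetric inequality and is diffeomorphic to $\R^m$. Here $1<p<\min\{2,(m+4)/5\}$, and the statement is false for $p=2$. The proof goes through a pseudolocality theorem for the Ricci flow under a Sobolev inequality, which also gives a finiteness theorem for closed manifolds.
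\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a connected Riemannian manifold of dimension $m\geq3$, let $1\leq p<m$ and set $p^*=mp/(m-p)$. This paper is about the geometric content of the Euclidean-type Sobolev inequality
\begin{equation}\label{sob}
\|u\|_{L^{p^*}}\leq C_M\|\nabla u\|_{L^p},\qquad u\in C_c^\infty(M).
\end{equation}
Concentrating $u$ at a point shows that $C_M\geq K(m,p)$, the optimal constant of $\R^m$ computed by T. Aubin and G. Talenti, \cite{Au}, \cite{Ta}. We refer to \cite{Heb} for the general theory.

Suppose that $M$ is complete and $\Ric\geq0$. M. Ledoux, \cite{Le1}, proved that $C_M=K(m,p)$ only on $\R^m$. C. Xia, \cite{Xi}, proved that if $C_M$ is close to $K(m,p)$ then geodesic balls have almost Euclidean volume, so that $M$ is diffeomorphic to $\R^m$ by \cite{CC}. S. Pigola and G. Veronelli, \cite{PV}, deduced these results from the Laplacian comparison theorem and extended them to asymptotically non-negative curvature. See also \cite{Car}. For $\Ric\geq0$ the picture is now complete: the isoperimetric constant and all the Sobolev constants are explicit functions of the asymptotic volume ratio, \cite{Br2}, \cite{BK}.

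All these arguments rest on comparison geometry. However, the curvature which appears first when the Sobolev quotient is expanded at a point is the scalar curvature, \cite{Dr}. It is natural to ask whether its sign is enough. G. Carron, \cite{Car}, examined the equality case for $p=2$ and related it to the Yamabe problem. For $p=1$, \eqref{sob} is the isoperimetric inequality, and one can use the pseudolocality theorem of G. Perelman, \cite{Pe}, and its developments \cite{He}, \cite{Wa}, \cite{Ch1}, \cite{HP}. These require an almost sharp logarithmic Sobolev inequality, and the usual derivation of that inequality from \eqref{sob} loses a definite factor as soon as $p>1$. Flatness under $\Scal\geq0$ is known when various constants are \emph{exactly} Euclidean, \cite{Ch2}, \cite{Ch3}, \cite{CL}. The other results we know of assume either small curvature in $L^{m/2}$, as in \cite{LL}, or the topology and the asymptotics of $\R^3$, as in \cite{MY}.

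Our purpose is to give a positive answer, with no further assumption on the manifold, for
\begin{equation}\label{range}
1<p<\min\Big\{2,\frac{m+4}{5}\Big\}.
\end{equation}

\noindent\textbf{Notation. } From now on \eqref{range} is in force and $K=K(m,p)$. Positive constants depending only on $m$ and $p$ are denoted by $C$, and may change from line to line. We write $B_t(x)$ for a geodesic ball, $\B_t(x)$ for a ball of $(\R^m,g_E)$, and $\B_t=\B_t(0)$. Volume and boundary area are denoted by $V$ and $A$, and $I_m=mV(\B_1)^{1/m}$ is the Euclidean isoperimetric constant. If $\Omega\subseteq M$ is open, $\Omega_r$ is the set of points at distance greater than $r$ from $M\setminus\Omega$.\medskip

\begin{theorem}\label{th_1}
There exist $\varepsilon_0>0$ and $C$, depending only on $m$ and $p$, with the following property. Let $(M,g)$ be a complete $m$-dimensional manifold with $\Scal\geq0$, on which \eqref{sob} holds with $C_M\leq(1+\varepsilon)K$ for some $0<\varepsilon\leq\varepsilon_0$. Set $\theta=1-C\sqrt\varepsilon\,|\log\varepsilon|$. Then
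\begin{equation}\label{isop}
A(\partial D)\geq\theta I_mV(D)^{\frac{m-1}{m}},\qquad V(B_t(x))\geq\theta^mV(\B_t)
\end{equation}
for every smooth compact domain $D$ and every geodesic ball, and $M$ is diffeomorphic to $\R^m$. If $C_M=K$, then $M$ is isometric to $\R^m$.
\end{theorem}

For $m\geq6$ the theorem covers every $1<p<2$, and in all dimensions it fails at $p=2$. For $m=3,4,5$ we do not treat the exponents $(m+4)/5\leq p<2$. See Remark \ref{rem} for both points. By symmetrization, \eqref{isop} implies that all the other Sobolev constants, and the logarithmic Sobolev constant, are almost Euclidean as well. Thus one Sobolev inequality controls the whole family, as it does when $\Ric\geq0$.

In fact our argument is local, and it tolerates some negative scalar curvature and a lower order term in \eqref{sob}. It gives the following pseudolocality theorem.

\begin{theorem}\label{th_2}
There exist $\varepsilon_0>0$ and $C$, depending only on $m$ and $p$, with the following property. Let $\Omega$ be a relatively compact open set in a complete $m$-dimensional manifold $(M,g)$, let $r>0$ and $0<\varepsilon\leq\varepsilon_0$. Assume that $\Scal\geq-r^{-2}$ on $\Omega$ and
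\[
\|u\|_{L^{p^*}}\leq(1+\varepsilon)K\|\nabla u\|_{L^p}+\frac{\sqrt\varepsilon}{r}\|u\|_{L^p},\qquad u\in C_c^\infty(\Omega).
\]
Then there is a smooth Ricci flow $g(t)$ on $\Omega_{r/2}\times[0,\varepsilon r^2/C]$ with $g(0)=g$ such that, at the points of $\Omega_r$,
\[
|\Rm|\leq\frac{C\sqrt\varepsilon}{t},\qquad-\frac{C}{r^2}\leq\Scal\leq\frac{C\varepsilon}{t},\qquad\inj\geq\sqrt t .
\]
\end{theorem}

On any closed manifold the Sobolev inequality holds with first constant arbitrarily close to $K$, provided the second constant is large enough, \cite{Au}. Theorem \ref{th_2} and Cheeger's finiteness theorem show that this second constant restricts the topology.

\begin{corollary}\label{coro}
For every $\Lambda>0$, only finitely many closed $m$-dimensional manifolds, up to diffeomorphism, carry a metric with $\Scal\geq-\Lambda$, $V(M)\leq\Lambda$ and
\[
\|u\|_{L^{p^*}}\leq(1+\varepsilon_0)K\|\nabla u\|_{L^p}+\Lambda\|u\|_{L^p},\qquad u\in C^\infty(M).
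\]
\end{corollary}

\section{The second variation at the Euclidean metric}

Let $p'=p/(p-1)$. The radial extremals of \eqref{sob} in $\R^m$ are
\[
U_\lambda(r)=c_{m,p}\,\lambda^{1-\frac mp}\big(1+(r/\lambda)^{p'}\big)^{1-\frac mp},\qquad\lambda>0.
\]
We choose $c_{m,p}$ so that $-\Delta_pU_\lambda=U_\lambda^{p^*-1}$. Then $\int|\nabla U_\lambda|^p=\int U_\lambda^{p^*}=K^{-m}$.

The plan is the following. Given a Ricci flow with $|\Rm|\leq\delta/t$, we transplant $U_\lambda$ by means of coordinates adapted to $g(1)$, and we insert it in the Sobolev inequality of $g(0)$. The metric $g(0)$ need not be uniformly close to a flat one. Nevertheless the Sobolev quotient can be expanded up to order $\delta^2$. The expansion consists of a scalar curvature term, which has a sign, and of a quadratic form in the perturbation of the metric. In this section we show that a suitable average over $\lambda$ of these forms is negative definite modulo diffeomorphisms.

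The function $U_\lambda$ decays like $r^{-\kappa_0}$, where $\kappa_0=(m-p)/(p-1)$, and \eqref{range} says that $\kappa_0>\max\{4,m-2\}$. Hence we can fix real numbers $k$ and $\kappa$ such that
\begin{equation}\label{k}
\max\Big\{m-2,\frac m2+1\Big\}<k\leq m,\qquad4<\kappa<2k+2-m<\kappa_0 .
\end{equation}
We set $\beta=k+1$ and, on $\R^m$,
\[
\sigma=|x|^2/2,\qquad s=1+\sigma,\qquad z=x/s,\qquad\jx=(1+|x|^2)^{1/2}.
\]
Let $\mathcal X$ be the Banach space of functions $\chi\in C^1[0,\infty)\cap C^2(0,\infty)$ which vanish at infinity, satisfy $\sigma\chi''(\sigma)\to0$ as $\sigma\to0$, and have finite norm
\[
\|\chi\|=\sup_{\sigma>0}\ (1+\sigma)^{\frac{m+\kappa}{2}}\big(|\chi'|+\sigma|\chi''|\big).
\]
We also write $\chi$ for the function $\chi(\sigma(x))$. It is $C^2$ on $\R^m$, and $|\partial^j\chi|\leq C\|\chi\|\jx^{2-j-m-\kappa}$ for $j\leq2$. Given a metric $g$ and a function $f$, define
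\begin{align*}
I_\chi(g,f)&=\int\big[\chi''(f)(|\nabla f|^2+2f)+2(m-1)\chi'(f)\big]\dv_g,\\
W_\chi(g,f)&=I_\chi(g,f)+\int\chi(f)\Scal_g\dv_g .
\end{align*}
For exponential $\chi$ this is a form of Perelman's entropy, and for powers it is related to the weighted Yamabe functional of \cite{Cas}. At $(g_E,\sigma)$ we have
\begin{equation}\label{stress}
\chi''\,d\sigma\otimes d\sigma-\big(2\sigma\chi''+(m-1)\chi'\big)g_E=\Hess\chi-(\Delta\chi)g_E .
\end{equation}
This identity says that $W_\chi$ is stationary there with respect to $g$. For smooth $\chi$ it is also stationary with respect to $f$, because $\Div(\chi''x)=2\sigma\chi'''+m\chi''$.

To relate $I_\chi$ to the Sobolev inequality, define $\chi_\lambda$ by
\[
-(m-1)\chi_\lambda'(r^2/2)=\tfrac1{p'}|U_\lambda'(r)|^p+\tfrac1{p^*}U_\lambda(r)^{p^*},\qquad\chi_\lambda(\infty)=0 .
\]
The equation of $U_\lambda$ gives $r^2\chi_\lambda''=|U_\lambda'|^p$. Thus $-\lambda^m\chi_\lambda'$ is a fixed positive multiple of $(1+(r/\lambda)^{p'})^{1-m}$. Since $(m-1)p'=m+\kappa_0$, we have $\chi_\lambda\in\mathcal X$. As $p<2$, the inequality $y^p\leq1+\frac p2(y^2-1)$ holds for $y\geq0$. Therefore, for $u=U_\lambda(|x|)$ and any metric,
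\begin{equation}\label{young}
\frac{|\nabla u|^p}{p}-\frac{u^{p^*}}{p^*}\leq\frac12\big[\chi_\lambda''(|\nabla\sigma|^2+2\sigma)+2(m-1)\chi_\lambda'\big],
\end{equation}
with equality for $g_E$. In particular $I_{\chi_\lambda}(g_E,\sigma)=2K^{-m}/m$. Since $I_\chi$ is linear in $\chi$, the next lemma lets us trade the family $\chi_\lambda$ for the single weight
\[
\chi_*=s^{-k}.
\]

\begin{lemma}\label{lem_mix}
If a bounded linear functional on $\mathcal X$ is non-negative on every $\chi_\lambda$, then it is non-negative on $\chi_*$.
\end{lemma}

\begin{proof}
Consider $F(y)=(1+\frac12y^{2/p'})^{-\beta/(m-1)}$. We have $2<p'$ and, by \eqref{k}, $2\beta<(m-1)p'$. Hence $F$ is holomorphic off $(-\infty,0]$ and maps the upper half-plane to the lower one. It is therefore a Stieltjes function, \cite[Chapter 7]{SSV}. Since $F(0)=1$ and $F(\infty)=0$, this means that $F(y)=\int(1+ty)^{-1}d\nu_0(t)$ for a probability measure $\nu_0$ on $(0,\infty)$.

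Raise this identity to the power $m-1$. By Feynman's formula, the product $\prod_{i=1}^{m-1}(1+t_iy)^{-1}$ is the average of $(1+y\sum a_it_i)^{1-m}$ over the simplex $a_i\geq0$, $\sum a_i=1$. Taking $y=r^{p'}$ we find a probability measure $\nu$ on $(0,\infty)$ with
\[
(1+r^2/2)^{-\beta}=\int\big(1+(r/\lambda)^{p'}\big)^{1-m}d\nu(\lambda).
\]
So $\chi_*$ is a positive multiple of $\int\lambda^m\chi_\lambda\,d\nu$. The last display implies $\nu((r,\infty))\leq Cr^{-2\beta}$. As $\|\lambda^m\chi_\lambda\|\leq C(1+\lambda^{m+\kappa})$ and $m+\kappa<2\beta$, the integral converges in $\mathcal X$.
\end{proof}

Let $Q_\chi(h,\varphi)$ be the coefficient of $\delta^2$ in $W_\chi(\exp(\delta h),\sigma+\delta\varphi)$, where $h$ is a field of symmetric matrices. We always integrate the scalar curvature term by parts once, so that only first derivatives of the metric appear. For general $\chi\in\mathcal X$ we only use $\varphi=0$. The integrand of $Q_\chi(h,0)$ is bounded by $C\|\chi\|\jx^{-m-\kappa}(|h|+\jx|\partial h|)^2$.

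Write $Q=Q_{\chi_*}$ and
\[
\|h\|_0^2=\int s^{-\beta}|h|^2,\qquad\|\varphi\|_1^2=\int s^{-k-2}\Big(|\nabla\varphi|^2+\frac{\varphi^2}{s}\Big).
\]
The form $Q$ is continuous with respect to $\|h\|_0^2+\int s^{-k}|\partial h|^2+\|\varphi\|_1^2$, and compactly supported pairs are dense for this norm. Since $W_\chi$ is invariant under diffeomorphisms and stationary at $(g_E,\sigma)$,
\begin{equation}\label{inv}
Q(h+\mathcal L_Xg_E,\varphi+x\cdot X)=Q(h,\varphi).
\end{equation}
This holds for compactly supported $X$ and, by approximation, whenever $\int s^{-k}(|\partial^2X|^2+s^{-1}|\partial X|^2+s^{-2}|X|^2)<\infty$.

Call a function \emph{balanced} if it has mean zero on every sphere centered at the origin. Let $\mathcal T$ be the set of balanced functions in $C_c^\infty(\R^m\setminus\{0\})$. Its closure $\overline{\mathcal T}$ for $\|\cdot\|_1$ contains all smooth balanced functions of finite norm. Let $\mathcal H$ be the space of smooth $h$ such that
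\[
|h|+\jx|\partial h|=O(\jx^2),\qquad\partial_i\partial_jh_{ij}-\Delta\tr h=0,\qquad\tr h\text{ is balanced}.
\]
The second condition is the vanishing of the linearized scalar curvature. It removes the only mixed term of $Q$ which contains derivatives of $h$. Thus, for $h\in\mathcal H$,
\begin{equation}\label{split}
Q(h,\varphi)=Q(h,0)+\ell(h,\varphi)+Q(0,\varphi),\qquad|\ell(h,\varphi)|\leq C\|h\|_0\|\varphi\|_1,
\end{equation}
with $\ell$ bilinear.

\begin{lemma}\label{lem_Q}
There are linear maps $h\mapsto h^\flat$ and $h\mapsto\varphi_h\in\overline{\mathcal T}$, defined on $\mathcal H$, such that $h-h^\flat$ is a Lie derivative of $g_E$ and
\[
\|h^\flat\|_0+\|\varphi_h\|_1\leq C\|h\|_0,\qquad Q(h,\varphi_h)\leq-\frac1C\int s^{-k-3}|x|^2|h^\flat|^2 .
\]
\end{lemma}

\begin{proof}
We first fix a gauge, similar to the one used by S. Brendle for the Yamabe functional, \cite{Br1}. Let $\mathcal DX$ be the trace-free part of $\mathcal L_Xg_E$. If $X$ is orthogonal in $L^2(\B_1)$ to the conformal Killing fields, then
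\begin{equation}\label{korn}
\int s^{-\beta}\Big(|\partial X|^2+\frac{|X|^2}{s}\Big)\leq C\int s^{-\beta}|\mathcal DX|^2 .
\end{equation}
Indeed, let $d_j^2$ be the mean of $|\mathcal DX|^2$ on $\B_{2^j}$. By the conformal Korn inequality on a ball, \cite{Da}, there are conformal Killing fields $X_j$, with $X_0=0$, such that $|\partial(X-X_j)|^2+4^{-j}|X-X_j|^2$ has mean at most $Cd_j^2$ on $\B_{2^j}$. The fields $X_i-X_{i-1}$ are polynomials of degree at most $2$. Hence the mean of $|\partial X|^2+4^{-j}|X|^2$ on $\B_{2^j}$ is at most $C(\sum_{i\leq j}2^{j-i}d_i)^2$. Summing with weights $2^{j(m-2\beta)}$ gives \eqref{korn}, because $2\beta-m>2$.

By \eqref{korn} there is a unique such $X$ minimizing $\|h-\mathcal DX\|_0$. Write
\[
h=T+2\omega g_E+\mathcal L_Xg_E,\qquad\tr T=0 .
\]
The Euler equation is
\begin{equation}\label{gauge}
\Div(s^{-\beta}T)=0,\qquad\text{that is,}\qquad\Div T=\beta\,Tz .
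\end{equation}
This is an elliptic system for $X$. So $X$ is smooth, and interior estimates on the balls $\B_{\jx/2}(x)$ give $\int s^{-k}|\partial^2X|^2<\infty$. The linearized scalar curvature of $h$ vanishes, whence
\begin{equation}\label{omega}
2(m-1)\Delta\omega=\partial_i\partial_jT_{ij}=k\beta\,T(z,z).
\end{equation}
By \eqref{gauge} and the divergence theorem, $T(x,Y)$ is balanced for every conformal Killing field $Y$. Taking $Y=x$, $Y=v$ and $Y=2(v\cdot x)x-|x|^2v$, with $v\in\R^m$, we see that $T(x,x)$ contains no spherical harmonics of degree $0$ or $1$. By \eqref{omega}, the corresponding part of $\omega$ is an affine function. We remove it by adding a conformal Killing field to $X$. Now $\omega$ and $\tr h$ are balanced, hence so are $\Div X$ and $x\cdot X$. Set
\[
\mu=k+2-m>0,\qquad\tau=\frac{\mu}{k+2},
\]
\[
h^\flat=T+2\omega g_E,\qquad\varphi_h=(1-\tau)s\omega+x\cdot X .
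\]
Caccioppoli's inequality for \eqref{omega} and \eqref{korn} give $\int s^{-k}|\nabla\omega|^2\leq C\|h\|_0^2$, and the bounds on $h^\flat$ and $\varphi_h$ follow.

By \eqref{inv}, $Q(h,\varphi_h)=Q(h^\flat,(1-\tau)s\omega)$. We claim that
\begin{equation}\label{orth}
Q(h,\varphi_h)=Q(T,0)+Q\big(2\omega g_E,(1-\tau)s\omega\big).
\end{equation}
The trace-free part of the gradient of $W_{\chi_*}$ with respect to $g$ is that of
\[
-(1+f)^{-\beta}\big(k\Hess f+(1+f)\Ric\big).
\]
Its linearization at $(g_E,\sigma)$ in the direction $(2\omega g_E,\varphi)$ is $-\frac12s^{-\beta}\mathcal DY$, where $Y=k(\nabla\varphi-2\omega x)-(m-2)(s\nabla\omega-\omega x)$. For compactly supported $\omega$ and $\varphi$ this is orthogonal to $T$ by \eqref{gauge}, and \eqref{orth} follows by continuity.\smallskip

\emph{The conformal part.} For compactly supported $\omega$, take $g=e^{2\omega}g_E$ and $F=1+f=se^{(1-\tau)\omega}$. Integrating by parts,
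\begin{align*}
W_{\chi_*}={}&\int e^{(m-2)\omega}F^{-k}\big[(m-1)(m-2)|\nabla\omega|^2\\
&\qquad\qquad-2(m-1)k\nabla\omega\cdot\nabla\log F+k\beta|\nabla\log F|^2\big]\\
&+\int2ke^{m\omega}\big[\mu F^{-k-1}-\beta F^{-k-2}\big]\\
={}&\int s^{-k}\Big[-\tau(m-2\tau)e^{-2\tau\omega}|\nabla\omega|^2\\
&\qquad\qquad+\frac ks\big(me^{-2\tau\omega}+2\mu e^{(1-\tau)\omega}\big)-\frac{2k\beta}{s^2}\Big].
\end{align*}
Here we used $(k+2)(1-\tau)=m$ and $\Div(s^{-k}z)=s^{-k}(m/s-\beta|z|^2)$. Since $\mu(1-\tau)=m\tau$, it follows that
\[
Q\big(2\omega g_E,(1-\tau)s\omega\big)=-\tau\int s^{-k}\Big[(m-2\tau)|\nabla\omega|^2-km(1+\tau)\frac{\omega^2}{s}\Big].
\]
By continuity this applies to our $\omega$. As it contains only spherical harmonics of degree at least $2$, we have, with $r=|x|$,
\begin{align*}
\int s^{-k}|\nabla\omega|^2&\geq\int s^{-k}\Big(\omega_r^2+\frac{2m\,\omega^2}{r^2}\Big)\\
&=\int s^{-k}\Big(\omega_r-\frac{2\omega}{r}\Big)^2+2k\int s^{-\beta}\omega^2 .
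\end{align*}
Therefore
\begin{equation}\label{conf}
Q\big(2\omega g_E,(1-\tau)s\omega\big)\leq-\tau k\big(m-(m+4)\tau\big)\int s^{-\beta}\omega^2 .
\end{equation}
The coefficient is negative, because $0<\tau\leq2/(m+2)$.\smallskip

\emph{The trace-free part.} If $\det g=1$ then $\Scal=-\partial_i\partial_jg^{ij}+g^{ij}\Gamma^a_{il}\Gamma^l_{ja}$. Hence, with $\chi=\chi_*$,
\begin{align*}
Q(T,0)&=\int\Big[-\frac\chi4|\partial T|^2+\frac\chi2\,\partial_lT_{ij}\partial_jT_{il}-\frac{\chi'}2|T|^2\Big]\\
&=\int\Big[-\frac\chi4|\partial T|^2+\frac\chi2|\Div T|^2+\chi'\,Tx\cdot\Div T+\frac{\chi''}2|Tx|^2\Big]\\
&=-\frac14\int s^{-k}\big(|\partial T|^2-2\beta|Tz|^2\big).
\end{align*}
The second line is an integration by parts, and the third uses \eqref{gauge}. For real $a,b$ consider
\[
Z_{ijl}=\partial_lT_{ij}+a\Big(z_iT_{jl}+z_jT_{il}-\frac2m\delta_{ij}(Tz)_l\Big)+b\,z_lT_{ij}.
\]
Put $\vartheta=1-\frac2m$ and $c_m=\frac{2m}{(m-1)(m+2)}$. The tensor $Z$ is symmetric and trace-free in $i,j$, and $Z_{iji}=(\beta+a\vartheta+b)(Tz)_j$. Projecting it on the tensors $\delta_{il}v_j+\delta_{jl}v_i-\frac2m\delta_{ij}v_l$ gives
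\[
|Z|^2\geq c_m(\beta+a\vartheta+b)^2|Tz|^2 .
\]
Moreover, by \eqref{gauge},
\begin{align*}
\int s^{-k}\,\partial_lT_{ij}\,z_iT_{jl}&=-\int s^{-k-1}|T|^2,\\
2\int s^{-k}\,\partial_lT_{ij}\,z_lT_{ij}&=-\int s^{-k}\Big(\frac ms-\beta|z|^2\Big)|T|^2 .
\end{align*}
Expanding $|Z|^2$ we obtain
\begin{equation}\label{Tineq}
-4Q(T,0)\geq\int s^{-k}\Big[\frac{4a+mb}{s}|T|^2+P_1|z|^2|T|^2+P_2|Tz|^2\Big],
\end{equation}
where
\[
P_1=-2a^2-b^2-b\beta,\qquad P_2=c_m(\beta+a\vartheta+b)^2-2a^2\vartheta-4ab-2\beta .
\]

If $m\leq4$, take $a=1$ and $b=0$. By \eqref{k}, $\beta\geq m$, so $\beta+\vartheta\geq2/c_m$ and $P_2\geq0$. Since $|z|^2=2/s-2/s^2$, the bracket in \eqref{Tineq} is at least $4|T|^2/s^2$.

If $m\geq5$, take $a=\frac{m-1}{m-2}$ and $b=-\frac{4a}m$, and put $q=m^2-4m-8$. Recall that $\beta=m-1+\mu$. Then
\[
P_1=\frac{2a^2q}{m^2}+\frac{4a\mu}{m},\qquad P_2\geq-\frac{2a^2q}{m(m-1)}.
\]
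Indeed, the second relation is an equality for $\mu=0$, and $\partial P_2/\partial\mu\geq4\frac{m-3}{m-2}-2>0$. We have $P_1>0$: for $m\geq6$ because $q>0$, and for $m=5$ because $\mu>1/2$. Also $P_1+\frac{m-1}{m}P_2\geq4a\mu/m>0$. As $T$ is trace-free, $|Tz|^2\leq\frac{m-1}m|z|^2|T|^2$. So the bracket in \eqref{Tineq} is at least $|z|^2|T|^2/C$.

In both cases the lemma follows from \eqref{orth}, \eqref{conf} and \eqref{Tineq}.
\end{proof}

\section{Proof of the basic curvature estimate}

Both theorems will be deduced from the fact that a small curvature bound improves itself.

\begin{proposition}\label{prop}
For every $\eta\in(0,1)$ there is $c=c(m,p,\eta)>0$ with the following property. Let $0<\delta\leq c$ and let $g(t)$, $t\in[0,1]$, be a smooth Ricci flow on an $m$-manifold $N$, not necessarily complete, with $B_{\delta^{-1/2}}(o)\Subset N$ for the metric $g(1)$. Assume that
\[
|\Rm|\leq\delta/t,\qquad-c\delta^2\leq\Scal\leq\delta^2/t,
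\]
and that, for the metric $g(0)$,
\begin{equation}\label{sob0}
\|u\|_{L^{p^*}}\leq(1+c\delta^2)K\|\nabla u\|_{L^p}+c\delta^2\|u\|_{L^p},\qquad u\in C_c^\infty(N).
\end{equation}
Then $|\Rm|\leq\eta\delta$, $\Scal\leq\eta^2\delta^2$ and $\inj\geq1$ at the point $o$ and time $1$.
\end{proposition}

Note that Shi's local estimates, \cite{Sh}, give
\begin{equation}\label{shi}
|\nabla^j\Rm|\leq C_j\,\delta\,t^{-1-j/2}
\end{equation}
on the ball of half the radius. These bounds are not integrable at $t=0$. The scalar curvature bound provides better ones in an integral sense. This mechanism is also at the basis of \cite{LNN}.

\begin{lemma}\label{lem_int}
Let $g(t)$, $t\in[0,1]$, be a smooth Ricci flow on $\B_1(x)$ which satisfies \eqref{shi} and $-\delta^2\leq\Scal\leq\delta^2/t$, with $\delta$ small. Assume that $\frac12g_E\leq g(1)\leq2g_E$ and $|\partial g(1)|\leq1$. Let $\B=\B_{1/4}(x)$, and use Euclidean norms and measure. Then the metric and its Christoffel symbols satisfy
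\begin{gather}
t^{C\delta}g(1)\leq g(t)\leq t^{-C\delta}g(1),\qquad|\Gamma(t)|\leq Ct^{-\frac12-C\delta},\label{e1}\\
\|\Scal(t)\|_{L^1(\B)}\leq C\delta^2t^{-C\delta},\qquad\int_0^1t^{C\delta}\|\Ric(t)\|_{L^2(\B)}^2\,dt\leq C\delta^2,\label{e2}\\
\|\Gamma(t)-\Gamma(1)\|_{L^2(\B)}\leq C\delta\,t^{-1/3}.\label{e3}
\end{gather}
Moreover, let $F$ be a smooth function on positive matrices whose differential is bounded by a polynomial in $|g|+|g^{-1}|$. If $\delta$ is small, depending on $F$, then
\begin{equation}\label{e4}
\|F(g(t))-F(g(0))\|_{L^2(\B)}\leq C_F\,\delta\,t^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
Integrating \eqref{shi} from $t$ to $1$ gives \eqref{e1}. Let $\xi$ be a cut-off function in $\B_1(x)$, equal to $1$ on $\B_{1/2}(x)$. Put $S=\Scal+\delta^2$, so that $0\leq S\leq2\delta^2/t$, and $y(t)=\int S\xi^{12}\dv_{g(t)}$. Then
\[
y'=\int\big[(2|\Ric|^2-S\Scal)\xi^{12}+S\Delta\xi^{12}\big]\dv .
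\]
We have $|\Delta\xi^{12}|\leq Ct^{-1/2-C\delta}\xi^{10}$ and
\[
S\xi^{10}=(S\xi^{12})^{5/6}S^{1/6}\leq Ct^{-1/6}(S\xi^{12}+\delta^2).
\]
Consequently
\[
y'\geq2\int|\Ric|^2\xi^{12}\dv-\frac{\delta^2}{t}\,y-Ct^{-3/4}(y+\delta^2).
\]
Multiply by $t^{\delta^2}\exp(4Ct^{1/4})$ and integrate up to time $1$, where $y\leq C\delta^2$. This proves \eqref{e2}, even on $\B_{1/2}(x)$.

An integration by parts with a second cut-off function, together with \eqref{shi}, gives
\[
\|\partial_t\Gamma\|^2_{L^2(\B)}\leq Ct^{-C\delta}\|\nabla\Ric\|^2_{L^2(\B)}\leq C\delta\,t^{-2-C\delta}\|\Ric\|_{L^2(\B_{1/2}(x))}.
\]
By \eqref{e2} and H\"older's inequality with exponents $4$ and $4/3$, the integral of $\|\partial_t\Gamma\|_{L^2(\B)}$ over $[t,1]$ is at most $C\delta t^{-1/4-C\delta}$. This implies \eqref{e3}. Finally $|\partial_tF(g)|\leq C_Ft^{-C_F\delta}|\Ric|$, and \eqref{e4} follows from \eqref{e2} and the Cauchy--Schwarz inequality.
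\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Suppose that the conclusion fails along a sequence of flows with $c\to0$, and hence $\delta\to0$. We omit the index and pass to subsequences freely. Fix $\gamma$ with $2/\kappa<\gamma<1/2$ and put $L=\delta^{-\gamma}$. Thus
\begin{equation}\label{L}
\delta L^2\to0,\qquad L^{-\kappa}=o(\delta^2).
\end{equation}

\emph{Step 1: coordinates.} Pull the flow back by the exponential map $\pi$ of $g(1)$ at $o$, on a ball of radius $\delta^{-1/2}/C$. For $g(1)$ this ball is strongly convex, and the squared distance $d^2$ is smooth on it. Let $(e_a)$ be an orthonormal basis at the origin. For dyadic $\varrho\in[1,32L]$ consider the almost linear functions of \cite{JK},
\[
y^a_\varrho=\frac{d^2(\cdot,-\varrho e_a)-d^2(\cdot,\varrho e_a)}{4\varrho}.
\]
By Hessian comparison, $|\Hess y_\varrho|\leq C\delta\varrho$ on the ball of radius $4\varrho$. Each $y_\varrho$ vanishes at the origin, with differential the identity. Hence $y_\varrho-y_{2\varrho}=O(\delta\varrho^3)$ on that ball, with gradient $O(\delta\varrho^2)$. Patching by a dyadic partition of unity in $d(0,\cdot)$, we get a map whose Hessian is $O(\delta(1+d(0,\cdot)))$. By \eqref{L} it is a chart covering $\B_{4L}$, in which
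\begin{equation}\label{coord}
|g(1)-g_E|+\jx|\partial g(1)|\leq C\delta\jx^2 .
\end{equation}
On each fixed ball this chart is $O(\delta)$-close to the normal one in every $C^j$ norm. So $g(1)-g_E=O(\delta)$ in $C^j$ there.

Finally we replace $x$ by $w(x)x$, where $w(x)^m$ is the mean of $\sqrt{\det g(1)}$ on $\B_{|x|}$. This smooth radial change preserves the estimates above and achieves
\begin{equation}\label{vol}
V_{g(1)}(\B_r)=V_{g_E}(\B_r)\qquad\text{for }r\leq2L .
\end{equation}
By \eqref{shi}, the bounds on $g(1)$ also hold for $g(t)$, with constants depending on $t>0$.

Inequality \eqref{sob0} remains valid in the chart, by a standard covering argument. If $u\geq0$ is Lipschitz with compact support in the chart, define $v$ on $N$ by
\begin{equation}\label{push}
v(y)^p=\sum_{\pi(x)=y}u(x)^p .
\end{equation}
Then $v$ is Lipschitz with compact support, $\|v\|_{L^p}=\|u\|_{L^p}$, $\|\nabla v\|_{L^p}\leq\|\nabla u\|_{L^p}$ and $\|v\|_{L^{p^*}}\geq\|u\|_{L^{p^*}}$.\smallskip

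\emph{Step 2: the linearized flow.} By \eqref{shi} and parabolic regularity,
\[
\delta^{-1}\log g(t)\to h(t),\qquad\delta^{-2}\Scal(t)\to\rho(t)
\]
smoothly on compact subsets of $\R^m\times(0,1]$. Denote linearized curvatures by a dot. Then $\delta^{-1}\Rm\to\dot{\Rm}(h)$, and
\begin{equation}\label{heat}
\begin{gathered}
(\partial_t-\Delta)\dot{\Rm}(h)=0,\qquad|\dot{\Rm}(h)|\leq1/t,\\
(\partial_t-\Delta)\rho=2|\dot{\Ric}(h)|^2,\qquad0\leq\rho\leq1/t .
\end{gathered}
\end{equation}
Since $\Scal=O(\delta^2)$, the linearized scalar curvature vanishes and $\tr h$ does not depend on $t$. By \eqref{vol}, $\tr h$ is balanced. Hence $h(t)\in\mathcal H$. By \eqref{e4} with $F=\log$, the tensors $h(t)$ converge for $\|\cdot\|_0$, as $t\to0$, to a limit $h(0)$.\smallskip

\emph{Step 3: expansion at time zero.} Let $\zeta$ be a cut-off function in $\B_L$, equal to $1$ on $\B_{L/2}$, with $|\partial^j\zeta|\leq CL^{-j}$. For $\chi\in\mathcal X$ put
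\[
I(t)=\int\zeta\big[\chi''(|\nabla\sigma|^2+2\sigma)+2(m-1)\chi'\big]\dv_{g(t)} .
\]
For fixed $t>0$ we claim that
\begin{equation}\label{exp}
\delta^{-2}\big(I(t)-I_\chi(g_E,\sigma)\big)\to Q_\chi(h(t),0)-\int\chi\rho(t).
\end{equation}
To see this, expand $I(t)+\int\zeta\chi\Scal\dv$ in powers of $\log g(t)$, after one integration by parts. The term of order zero is $I_\chi(g_E,\sigma)+O(L^{-\kappa})$. By \eqref{stress}, the linear term only involves the region $|x|\geq L/2$, and it is $O(\delta L^{2-\kappa})$. Both errors are $o(\delta^2)$ by \eqref{L}. The quadratic integrand is $O(\delta^2\jx^{4-m-\kappa})$, and the remainder is bounded by the same quantity times $\delta L^2$. Since $\kappa>4$, dominated convergence gives \eqref{exp}.

Next we show that
\begin{equation}\label{short}
|I(t)-I(0)|\leq C\|\chi\|\,\delta^2\,t^{1/8}.
\end{equation}
Along the flow $I'=2\int\langle\Ric,\zeta\Sigma\rangle\dv$, where
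\[
\Sigma=\chi''\,d\sigma\otimes d\sigma-\Big(\tfrac12\chi''(|\nabla\sigma|^2+2\sigma)+(m-1)\chi'\Big)g .
\]
Define a tensor $E$ by $\zeta\Sigma=\Hess_g(\zeta\chi)-\Delta_g(\zeta\chi)\,g+E$. The contracted Bianchi identity gives
\[
I'=-\int\Scal\,\Delta_g(\zeta\chi)\dv+2\int\langle\Ric,E\rangle\dv .
\]
Cover $\B_L$ by balls $\B=\B_{1/4}(x)$ with bounded overlap, and apply Lemma \ref{lem_int} to each of them. By \eqref{e1} and \eqref{e2}, the first integral is at most $C\|\chi\|\delta^2t^{-1/2-C\delta}$ in absolute value. By \eqref{stress},
\[
|E|\leq C\|\chi\|\,t^{-C\delta}\jx^{-m-\kappa}\big(|g-g_E|+\jx|\Gamma|+\mathbf 1_{\{|x|\geq L/2\}}\big).
\]
By \eqref{e1}, \eqref{e3} and \eqref{coord}, the norm of $|g-g_E|+\jx|\Gamma|$ in $L^2(\B)$ is at most $C\delta\jx^2t^{-1/3}$. On the other hand, \eqref{e2} gives
\[
\int_0^t\bar t^{\,-\frac13-C\delta}\|\Ric(\bar t)\|_{L^2(\B)}\,d\bar t\leq C\delta\,t^{\frac16-C\delta}.
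\]
Summing over the balls, and using $L^{-\kappa}\leq\delta$ for the last term of $E$, we get \eqref{short}.

By \eqref{exp} and \eqref{short}, the two limits
\[
\Psi_0(\chi):=\lim\delta^{-2}\big(I(0)-I_\chi(g_E,\sigma)\big)=\lim_{t\to0}\Big(Q_\chi(h(t),0)-\int\chi\rho(t)\Big)
\]
exist and agree, and $\Psi_0$ is a bounded linear functional on $\mathcal X$.

Now fix $\varphi\in\mathcal T$. The argument applies equally in the coordinates $\tilde x=x(1+\delta\varphi/\sigma)^{1/2}$, with constants depending on $\varphi$, and defines a bounded linear functional $\Psi_\varphi$. Here $|\tilde x|^2/2=\sigma+\delta\varphi$, and $h$ is replaced by $h-\mathcal L_Yg_E$ with $Y=\varphi x/|x|^2$. By \eqref{inv} and \eqref{split},
\begin{equation}\label{psi}
\Psi_\varphi(\chi_*)=\Psi_0(\chi_*)+\ell(h(0),\varphi)+Q(0,\varphi).
\end{equation}

\emph{Step 4: the Sobolev inequality.} Fix $\lambda>0$ and $\varphi\in\mathcal T$, and let
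\[
u=\zeta U_\lambda(|\tilde x|),\qquad\mathcal E=\int|\nabla u|^p\dv_{g(0)},\qquad\mathcal N=\int u^{p^*}\dv_{g(0)} .
\]
By \eqref{e4}, every fixed power of $|g(0)|+|g(0)^{-1}|$ has uniformly bounded integral on the balls $\B$. Hence the region $|x|\geq L/2$ contributes $O(L^{-\kappa_0})=o(\delta^2)$ to $\mathcal E$, to $\mathcal N$, and to $I(0)$ for $\chi=\chi_\lambda$. Also $\|u\|_{L^p}$ is bounded, because \eqref{range} implies $p^2<m$, that is, $p\kappa_0>m$. From \eqref{young},
\begin{equation}\label{upper}
\frac{\mathcal E}{p}-\frac{\mathcal N}{p^*}\leq\frac{K^{-m}}{m}+\frac{\delta^2}{2}\Psi_\varphi(\chi_\lambda)+o(\delta^2).
\end{equation}

Since $\varphi$ is balanced, \eqref{vol} gives $\int u^{p^*}\dv_{g(1)}=K^{-m}+O(\delta^2)$. The volume element evolves by $-\Scal$, so $\mathcal N=K^{-m}+O(\delta^2)$ by \eqref{e2}. Inequality \eqref{sob0} yields
\[
\frac{\mathcal E}{p}-\frac{\mathcal N}{p^*}\geq\frac{K^{-p}\mathcal N^{p/p^*}}{p}-\frac{\mathcal N}{p^*}-o(\delta^2)=\frac{K^{-m}}m-o(\delta^2),
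\]
because the function of $\mathcal N$ in the middle is stationary at $K^{-m}$. Comparing with \eqref{upper}, we find $\Psi_\varphi(\chi_\lambda)\geq0$. By Lemma \ref{lem_mix}, the right-hand side of \eqref{psi} is non-negative for all $\varphi\in\mathcal T$, and then for all $\varphi\in\overline{\mathcal T}$.\smallskip

\emph{Step 5: conclusion.} By Lemma \ref{lem_Q}, as $t\to0$ the functions $\varphi_{h(t)}$ converge to some $\varphi_0\in\overline{\mathcal T}$, and the tensors $h(t)^\flat$ converge for $\|\cdot\|_0$. By \eqref{split},
\[
Q(h(t),\varphi_{h(t)})-\int\chi_*\rho(t)\to\Psi_0(\chi_*)+\ell(h(0),\varphi_0)+Q(0,\varphi_0)\geq0 .
\]
Since $\rho\geq0$, Lemma \ref{lem_Q} forces
\[
\|h(t)^\flat\|_0\to0,\qquad\int\chi_*\rho(t)\to0\qquad\text{as }t\to0 .
\]
For $0<t<t'\leq1$, \eqref{heat} gives $\dot{\Rm}(h(t'))=\dot{\Rm}\big(e^{(t'-t)\Delta}h(t)^\flat\big)$. Letting $t\to0$ we see that $\dot{\Rm}(h)\equiv0$. Then $\rho$ solves the heat equation, and in the same way $\rho\equiv0$. Thus the two curvature bounds in the statement hold for all but finitely many terms of the sequence.

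So it is the bound on the injectivity radius that fails. As the conjugate radius is large, there is a geodesic loop at $o$ of length less than $2$. By path lifting, every point of $\B_1$ has the same image under $\pi$ as some other point of $\B_4$. Take $u$ as in Step 4, with $\lambda=1$ and $\varphi=0$, and $v$ as in \eqref{push}. Then
\[
\int_Nv^{p^*}\dv_{g(0)}=\int u^p(v\circ\pi)^{p^*-p}\dv_{g(0)}\geq\mathcal N+\frac1CV_{g(0)}(\B_1).
\]
Here $V_{g(0)}(\B_1)\to V_{g_E}(\B_1)$ and $\mathcal N\to K^{-m}$, while $\int|\nabla v|^p\leq\mathcal E\leq K^{-m}+o(1)$ by \eqref{upper}. Hence $v$ violates \eqref{sob0}, a contradiction.
\end{proof}

\section{The case of scalar curvature bounded from below}

In this section we prove Theorem \ref{th_2} and its corollary. We construct the flow by repeated extension, following R. Hochard and M. Simon--P. Topping, \cite{ST2}, \cite{LT}. Proposition \ref{prop} restores the constants after each step. We need three known facts, in which $C$ depends only on $m$.\smallskip

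(a) If $|\Rm|\leq\varrho^{-2}$ on $(N,g)$, there is a Ricci flow on $N\times[0,\varrho^2/C]$ with $|\Rm|\leq C\varrho^{-2}$, whose initial metric equals $g$ at all points $x$ with $B_\varrho(x)\Subset N$. See \cite[Proposition 4.2]{LT}.

(b) Let $g(t)$ be a Ricci flow with $|\Rm|\leq1/t$ on a relatively compact $g(0)$-ball $B_l(x)$. Then this ball contains the $g(t)$-ball of center $x$ and radius $l-C\sqrt t$. See \cite[Corollary 3.3]{ST1}.

(c) In the situation of (b), let $t\leq l^2/C$. If $\Scal\geq-l^{-2}$ on $B_l(x)$ at time $0$, then $\Scal(x,t)\geq-Cl^{-2}$. If $|\Rm|\leq l^{-2}$ on $B_l(x)$ at time $0$, then $|\Rm|(x,t)\leq Cl^{-2}$. These estimates are due to B.-L. Chen, \cite{Chen}. See also \cite[Section 8]{ST1}.

\begin{proof}[Proof of Theorem \ref{th_2}]
Let $C_1\geq2$ be the dimensional constant determined below, let $\eta=1/C_1$, and let $c$ be given by Proposition \ref{prop}. Put $\delta=\sqrt{\varepsilon/c}$ and $\delta_1=\eta\delta$. These are as small as we wish if $\varepsilon_0$ is small.

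We construct inductively a Ricci flow on $\Omega_{r_j}\times[0,t_j]$, starting from $g$, such that
\begin{equation}\label{ind}
|\Rm|\leq\delta_1/t,\qquad\Scal\leq\delta_1^2/t,
\end{equation}
and $\inj\geq\sqrt t$ at the points of $\Omega_r$. Here
\[
r_1=r/4,\qquad t_{j+1}=2t_j,\qquad r_{j+1}=r_j+C_2\sqrt{t_j/\varepsilon},
\]
where $C_2=C_2(m,p)$ is large, and we go on as long as $r_{j+1}\leq r/2$. Since $\Omega$ is relatively compact, (a) provides the first step for a sufficiently small $t_1>0$.

Suppose that the flow is constructed up to time $t_j$, and put $\varrho=\sqrt{t_j/\delta_1}$. By (a) and (b), it extends smoothly to $\Omega_{r_j+2\varrho}\times[0,2t_j]$, with $|\Rm|\leq C\delta_1/t_j$ for $t\geq t_j$.

Let $x\in\Omega_{r_j+4\varrho}$ and let $d_t$ be the $g(t)$-distance from $x$. Consider the compact region $d_t\leq\varrho$, $t_j\leq t\leq2t_j$. There $\Scal\leq C\delta_1/t_j$ and $(\partial_t-\Delta)\Scal\leq C\delta_1^2/t_j^2$. By Laplacian comparison, $(\partial_t-\Delta)d_t^2\geq-C$ in the barrier sense. The maximum principle gives, for suitable dimensional constants $C'$ and $C''$,
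\[
\Scal\leq\frac{\delta_1^2}{t_j}\Big(1+C'\,\frac{d_t^2+C''(t-t_j)}{t_j}\Big).
\]
We evaluate this at $x$. For a suitable $C_1=C_1(m)$ we obtain
\[
|\Rm|\leq\frac{C_1\delta_1}{t}=\frac\delta t,\qquad\Scal\leq\frac{\delta^2}{t}\qquad\text{on }\Omega_{r_j+4\varrho}\times(0,2t_j].
\]

Next apply (c) with $l=C\sqrt{t_j/\varepsilon}$, which is less than $r$ if $C_2$ is large. It gives
\[
\Scal\geq-\frac{\varepsilon}{2t_j}=-\frac{c\delta^2}{2t_j}\qquad\text{on }\Omega_{r_j+4\varrho+l}\times[0,2t_j].
\]
Choose $C_2$ so that $r_j+6\varrho+l\leq r_{j+1}$. Let $x\in\Omega_{r_{j+1}}$ and $t\in[t_j,2t_j]$, and rescale so that $t$ becomes $1$. The lower order coefficient in the Sobolev inequality becomes $\sqrt{\varepsilon t}/r\leq\varepsilon=c\delta^2$. In view of (b), Proposition \ref{prop} applies at $x$. It gives \eqref{ind} and the bound on the injectivity radius, completing the induction.

Since $r_{j+1}\leq r/4+4C_2\sqrt{t_j/\varepsilon}$, the process reaches a time $t_j\geq\varepsilon r^2/C$. The lower bound for the scalar curvature on $\Omega_r$ follows from (c) with $l=r/2$.
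\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
Apply Theorem \ref{th_2} with $\Omega=M$, $\varepsilon=\varepsilon_0$ and $r=\min\{\Lambda^{-1/2},\sqrt{\varepsilon_0}/\Lambda\}$. The flow is defined on all of $M$. At the final time its curvature and its volume are bounded above, and its injectivity radius is bounded below, in terms of $m$, $p$ and $\Lambda$. Its diameter is then bounded too, and Cheeger's theorem, \cite{Che}, applies.
\end{proof}

\section{Proof of the rigidity theorem}

When $\Scal\geq0$ and \eqref{sob} holds, Theorem \ref{th_2} can be used at every scale. The topology is then read off at large times, as in \cite{HL}. For the isoperimetric inequality we adapt to the evolving metric the heat semigroup method of \cite{Le2}.

\begin{proof}[Proof of Theorem \ref{th_1}]
Fix $o\in M$, apply Theorem \ref{th_2} to $\Omega=B_{2r}(o)$ and let $r\to\infty$. By (c), the curvatures of these flows are uniformly bounded on compact subsets of $M\times[0,\infty)$. So are their derivatives, by the local derivative estimates with smooth initial data. A subsequence converges to a smooth Ricci flow on $M\times[0,\infty)$ starting from $g$, which is complete by (b). With $\delta=\sqrt{\varepsilon/c}$ as above,
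\begin{equation}\label{glob}
|\Rm|\leq\delta/t,\qquad0\leq\Scal\leq\delta^2/t,\qquad\inj\geq\sqrt t .
\end{equation}
The last bound comes from Proposition \ref{prop}, applied to the limit flow.

For $t\geq1$ we have $g(t)\leq t^{C\delta}g(1)$. Hence, for large $t$, any given compact set lies in the closed $g(t)$-ball of center $o$ and radius $\sqrt t/2$, which is a smoothly embedded disc. Thus $M$ is a union of smooth closed discs, each contained in the interior of the next. By the disc theorem, \cite{Pa}, a diffeomorphism of one of them onto $\overline\B_j$ extends to a diffeomorphism of the next onto $\overline\B_{j+1}$. So $M$ is diffeomorphic to $\R^m$.

If $C_M=K$ we can let $\varepsilon\to0$. The same compactness argument gives a smooth flow starting from $g$ which is flat for $t>0$. Then $g$ is flat, and $M$ is isometric to $\R^m$.

It remains to prove \eqref{isop}. The bounds \eqref{glob} are scale invariant, so we can assume that $V(D)=1$, and also that $P:=A(\partial D)\leq I_m$. Approximating the characteristic function of $D$, and taking $t_0\in(0,\delta^2)$ small, we find $u_0\in C_c^\infty(M)$ with $0\leq u_0\leq1$ such that, for the metric $g(t_0)$,
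\[
\int u_0\leq2,\qquad\int u_0^2\geq1-\delta,\qquad\int|\nabla u_0|\leq P+\delta .
\]
For $t\geq t_0$ the flow has bounded geometry. Let $u$ be the bounded solution of $\partial_tu=\Delta_{g(t)}u$ with $u(t_0)=u_0$. By the Bochner formula, $|\nabla u|$ and $2(t-t_0)|\nabla u|^2+u^2$ are subsolutions of the same equation. As $\Scal\geq0$, we have at all later times
\[
0\leq u\leq1,\qquad\int u\leq2,\qquad\int|\nabla u|\leq P+\delta,\qquad|\nabla u|^2\leq\frac1{2(t-t_0)}.
\]
Therefore
\begin{equation}\label{u2}
\frac d{dt}\int u^2\dv\geq-\frac{C}{\sqrt{t-t_0}}-\int u\Scal\dv .
\end{equation}

To estimate the last term for $t\leq1$, cover $M$ by $g(1)$-balls $\B$ of radius $1/4$ with bounded overlap, and use normal coordinates. By \eqref{e2} and \eqref{glob}, $\|\Scal\|_{L^m(\B)}\leq C\delta^2t^{-1+\frac1m-C\delta}$. The embedding $W^{1,1}(\B)\subset L^{m/(m-1)}(\B)$ and \eqref{e1} then give
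\[
\int u\Scal\dv\leq C\delta^2t^{-1+\frac1m-C\delta}\int(|\nabla u|+u)\dv\leq C\delta^2t^{-1+\frac1{2m}} .
\]
Integrating \eqref{u2} up to time $\delta^2$, we find that $w=u(\cdot,\delta^2)$ satisfies
\[
\int w^{\frac m{m-1}}\dv_{g(\delta^2)}\geq\int w^2\dv_{g(\delta^2)}\geq1-C\delta .
\]

Now consider the metric $g(\delta^{-2})$. By \eqref{glob}, its normal coordinates are $(1+C\delta)$-bi-Lipschitz on balls of radius $1/\delta$. Take a partition of unity $(\psi_i)$ subordinate to such balls, with $\sum|\nabla\psi_i|\leq C\delta$. Applying the sharp Euclidean $L^1$ Sobolev inequality to each $\psi_iw$ and summing, we get, for this metric,
\[
I_m\|w\|_{L^{m/(m-1)}}\leq(1+C\delta)\int|\nabla w|+C\delta\int w .
\]
By \eqref{glob}, the metrics $g(\delta^2)$ and $g(\delta^{-2})$ are $(1+C\delta|\log\delta|)$-bi-Lipschitz equivalent. It follows that $P\geq(1-C\delta|\log\delta|)I_m$, which is the first inequality in \eqref{isop}. It extends to bounded sets of finite perimeter. By the co-area formula, $V(B_t(x))^{1/m}$ then has derivative at least $\theta I_m/m$ almost everywhere, and the second inequality follows.
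\end{proof}

\begin{remark}\label{rem}
{\rm
Theorem \ref{th_1} is false for $p=2$; compare \cite{Car}, \cite{Ch3}. The Schwarzschild metric $(1+|x|^{2-m})^{4/(m-2)}g_E$ on $\R^m\setminus\{0\}$ is complete and scalar flat. By conformal invariance it satisfies \eqref{sob} with $C_M=K(m,2)$. In our proof, $p=2$ corresponds to $k=m-2$, where the coefficient $\tau$ in \eqref{conf} vanishes.

The other restriction in \eqref{range} says that $\kappa_0>4$. It is used in \eqref{L}, to cut off $U_\lambda$ before the curvature becomes of order one. For $m\leq5$ and $(m+4)/5\leq p<2$ the discarded tail is no longer negligible. We expect Theorem \ref{th_1} to remain true in that range, with the positive mass theorem controlling the tail, but we have not proved this.
}
\end{remark}

\end{document}
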